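\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\T{\mathcal T}
\newcommand\To{{\mathcal T}_o}
\newcommand\G{\mathcal G}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{NLS ground states on metric trees: a short proof of the mass threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dovetta, Serra and Tilli on NLS ground states of prescribed mass on the rooted and the unrooted binary tree. A single argument covers every exponent $p\in(2,6)$, with or without radial symmetry. It shows that the critical mass is always positive and always admits a ground state, which had been left open for $p<4$ and $p\le4$ respectively. The main tool is a Poincar\'e inequality with an $L^q$ remainder, obtained by completing a square on each edge.
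\end{abstract}

\section{Introduction}

Whether the NLS energy has a minimizer of given mass on a noncompact metric graph depends strongly on the shape of the graph at infinity. The question was studied for graphs with halflines in \cite{AST1,AST2} and for the square grid in \cite{ADST}. For trees it was taken up by Dovetta, Serra and Tilli in \cite{DST}. The related problem of minimizing the action on trees is treated in \cite{DDGST}.

Let $\T$ be the infinite tree whose edges have length one and whose vertices have degree three. Cutting $\T$ at any vertex produces three copies of the \emph{rooted} tree $\To$, whose root $o$ has degree one. In $\T$, the letter $o$ denotes a fixed vertex. A function is \emph{radial} if it depends only on the distance $|x|$ from $o$.

Throughout, $p\in(2,6)$, $\G$ is $\T$ or $\To$, and
\[
X \text{ is either $H^1(\G)$ or its subspace of radial functions.}
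\]
The \emph{mass} of $u$ is $\|u\|_2^2$. We consider the energy and its level function
\[
E(u)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx,
\qquad
\LL(\mu)=\inf\left\{E(u):\ u\in X,\ \|u\|_2^2=\mu\right\},
\]
and call a function achieving $\LL(\mu)$ a \emph{ground state} of mass $\mu$. For small masses the problem is governed by the bottom of the spectrum,
\[
\lambda_1=\inf_{u\in H^1(\G)\setminus\{0\}}\frac{\|u'\|_2^2}{\|u\|_2^2},
\]
which is positive and is the same for the two trees.

\begin{theorem}[mass threshold]\label{main}
There exists $\mu^*\in(0,\infty)$, depending on $p$ and $X$, such that:
\begin{itemize}
\item[(i)] $\LL(\mu)=\frac12\lambda_1\mu$ if $0\le\mu\le\mu^*$, and $\LL(\mu)<\frac12\lambda_1\mu$ if $\mu>\mu^*$;
\item[(ii)] $\LL$ is finite and concave, and $\LL(\mu)\to-\infty$ as $\mu\to\infty$;
\item[(iii)] a ground state of mass $\mu>0$ exists if and only if $\mu\ge\mu^*$.
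\end{itemize}
\end{theorem}

By (i), $\mu^*=\max\{\mu\ge0:\LL(\mu)=\frac12\lambda_1\mu\}$ is the critical mass of \cite{DST}. For $X=H^1(\G)$, Theorem~\ref{main} therefore contains the main result of that paper, \cite[Theorem~1.2]{DST}. There, $\mu^*>0$ is proved for $p\in[4,6)$, and existence at $\mu=\mu^*$ for $p\in(4,6)$. The remaining cases, posed as open problems in \cite[Remark~1.3]{DST}, are included here. The radial case is \cite[Theorem~1.4]{DST}, and the description of $\LL$ in \cite[Theorem~1.1]{DST} follows from (i) and (ii). We do not address the question of whether ground states in $H^1(\G)$ are radial.

The proof rests on a lower bound for the quadratic form
\[
Q(u)=\|u'\|_2^2-\lambda_1\|u\|_2^2 .
\]

\begin{theorem}[Poincar\'e inequality with $L^q$ remainder]\label{poinc}
For every $q\in(2,\infty]$ there exists $c_q>0$ such that
\[
Q(u)\ge c_q\|u\|_q^2\qquad\forall u\in H^1(\G).
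\]
\end{theorem}

The case $q=\infty$ is \cite[Theorem~1.5]{DST}, proved there by surgery on the tree. Theorem~\ref{poinc} is the analogue of the Poincar\'e--Sobolev inequality on hyperbolic space \cite{MS}; for related $L^p$--$L^q$ estimates on combinatorial trees see \cite{CMS}. We start from a ground state representation of $Q$, a classical device which Ekholm, Frank and Kova\v r\'{\i}k \cite{EFK} used on these trees to obtain weighted $L^2$ remainders. They work with the radial solution of $-u''=\lambda_1u$ that satisfies the Neumann condition at the root. We use instead the solution of size $2^{-|x|/2}$, whose logarithmic derivative is the same on every edge. The inequality then comes down to a comparison of two numbers: along an edge, a function is damped by the factor $2^{-1/2}$ up to an error controlled by $Q$, while branching increases $\ell^q$ norms only by the factor $2^{1/q}$.

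Two things make the proof of Theorem~\ref{main} shorter than the one in \cite{DST}, which is the only earlier proof we know. First, the choice $q=p$ shows at once that functions below the level $\frac12\lambda_1\mu$ cannot be small. Hence the exponent $4$ plays no role, the mass $\mu^*$ needs no separate compactness argument, and the radial problem needs no Hardy inequality. Second, the rooted tree is handled by cutting the minimizing sequence itself, with no comparison between the levels of $\T$ and $\To$ and no use of the positivity of ground states. The idea of cutting $\T$ into three rooted trees comes from \cite{DST}, and the combination of scaling with the Brezis--Lieb lemma from \cite{ADST,DST}. That lemma is the only result we quote, apart from basic facts on Sobolev spaces.

Section~\ref{sec:ineq} contains the proof of Theorem~\ref{poinc} and the resulting a priori bounds. Theorem~\ref{main} is proved in Section~\ref{sec:ex}.

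\medskip
\noindent{\bf Notation.} Functions are real valued. The space $H^1(\G)$ consists of the continuous functions that are $H^1$ on each edge and satisfy $u,u'\in L^2(\G)$. We write $\|\cdot\|_q$ for the norm of $L^q(\G)$. Each edge $e$ is identified with $[0,1]$, oriented away from $o$, and $u_e$ is the restriction of $u$ to $e$.

\section{The Poincar\'e inequality and a priori bounds}\label{sec:ineq}

On each edge, $\max_e u^2\le\int_e u^2\,dx+2\int_e|uu'|\,dx$. Summing over the edges,
\begin{equation}\label{sob}
\|u\|_\infty^2\le\sum_e\|u\|_{L^\infty(e)}^2\le\|u\|_2^2+2\|u\|_2\|u'\|_2\qquad\forall u\in H^1(\G).
\end{equation}

Set $k=\arcsin\frac13$, so that $\cos k=\frac{2\sqrt2}3$, and define on $[0,1]$
\[
\phi(t)=\sqrt2\cos kt-\sin kt,\qquad w=-\phi'/\phi .
\]
The function $\phi$ decreases from $\phi(0)=\sqrt2$ to $\phi(1)=1$, with $\phi'(0)=-k$ and $\phi'(1)=-\sqrt2\,k$. Since $\phi''=-k^2\phi$, we get
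\begin{equation}\label{ricc}
w'=k^2+w^2,\qquad w(1)=2w(0)>0.
\end{equation}
For $u\in H^1(\To)$, let $Du$ be the function equal to $u_e'+wu_e$ on each edge $e$. The value of $\lambda_1$ in the next lemma is known \cite{SS}, but it comes out of the same computation.

\begin{lemma}\label{square}
For both trees $\lambda_1=k^2$, and the infimum defining $\lambda_1$ does not change if it is restricted to radial functions. Moreover,
\begin{equation}\label{gsr}
\|u'\|_2^2-k^2\|u\|_2^2=\|Du\|_2^2+w(0)\,u(o)^2\qquad\forall u\in H^1(\To).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ricc}, on each edge
\[
|u'|^2-k^2u^2=|Du|^2-(wu^2)'.
\]
Integrate and sum over the edges; the boundary terms are summable by \eqref{sob}. A vertex $y\ne o$ ends one edge and starts two, so it contributes $(2w(0)-w(1))u(y)^2=0$. The root contributes $w(0)u(o)^2$. This proves \eqref{gsr}, and hence $\lambda_1\ge k^2$ on $\To$.

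Given $\eps>0$, let $u$ be equal to $2^{-j/2}\exp(-\eps(j+t))\,\phi(t)$ on each of the $2^j$ edges at distance $j$ from $o$. This radial function belongs to $H^1(\To)$ and satisfies $Du=-\eps u$ and $u(o)=\sqrt2$. Its mass tends to infinity as $\eps\to0$, so by \eqref{gsr} its Rayleigh quotient tends to $k^2$.

Both bounds carry over to $\T$, which consists of three copies of $\To$ joined at $o$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{poinc}}]
Let $\G=\To$, and consider the sequences, indexed by the edges,
\[
a_e=|u_e(0)|,\qquad b_e=|u_e(1)|,\qquad g_e=\|Du\|_{L^2(e)}.
\]
We have $(u_e/\phi)'=Du/\phi$. Integrating, and using that $\phi$ decreases,
\begin{equation}\label{damp}
|u_e(t)|\le\frac{\phi(t)}{\phi(0)}\,a_e+\int_0^t\frac{\phi(t)}{\phi(s)}\,|Du(s)|\,ds\le\frac{\phi(t)}{\sqrt2}\,a_e+g_e .
\end{equation}
In particular $b_e\le2^{-1/2}a_e+g_e$. On the other hand, the sequence $a$ consists of $|u(o)|$ and two copies of the sequence $b$. Therefore
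\[
\|a\|_{\ell^q}\le|u(o)|+2^{1/q}\|b\|_{\ell^q}
\le|u(o)|+2^{1/q-1/2}\|a\|_{\ell^q}+2^{1/q}\|g\|_{\ell^q}.
\]
Since $2^{1/q-1/2}<1$, and $\|a\|_{\ell^q}$ is finite by \eqref{sob}, the middle term can be absorbed into the left-hand side. Using \eqref{damp} once more, we find
\[
\|u\|_q\le\|a\|_{\ell^q}+\|g\|_{\ell^q}\le C\left(|u(o)|+\|g\|_{\ell^q}\right),
\]
with $C$ depending only on $q$. As $\|g\|_{\ell^q}\le\|g\|_{\ell^2}=\|Du\|_2$, the claim follows from \eqref{gsr}. For $\G=\T$, add the inequalities on the three copies of $\To$.
\end{proof}

The functions that matter for Theorem~\ref{main} are those in the set
\[
\NN=\left\{u\in X:\ E(u)<\tfrac12\lambda_1\|u\|_2^2\right\}
=\left\{u\in X:\ Q(u)<\tfrac2p\|u\|_p^p\right\}.
\]

\begin{lemma}[a priori bounds]\label{apriori}
Let $R>0$. On the set of $u\in\NN$ with mass at most $R$, the norms $\|u'\|_2$ and $\|u\|_\infty$ are bounded, and the norms $\|u\|_2$ and $\|u\|_\infty$ are bounded away from zero.
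\end{lemma}

\begin{proof}
For such $u$ we have $u\ne0$ and, by Theorem~\ref{poinc},
\begin{equation}\label{chain}
c_p\|u\|_p^2\le Q(u)\le\|u\|_p^p\le\|u\|_\infty^{p-2}\|u\|_2^2 .
\end{equation}
Together with \eqref{sob}, this gives
\[
\|u'\|_2^2\le\lambda_1R+R\left(R+2\sqrt R\,\|u'\|_2\right)^{(p-2)/2}.
\]
Since $p<6$, the norm $\|u'\|_2$ is bounded, and so is $\|u\|_\infty$ by \eqref{sob}. Next, \eqref{chain} shows that $\|u\|_p^{p-2}\ge c_p$. Thus the product $\|u\|_\infty^{p-2}\|u\|_2^2$ is bounded away from zero, and so are its two factors, both being bounded above.
\end{proof}

\section{Existence of ground states: proof of Theorem \ref{main}}\label{sec:ex}

We recall the Brezis--Lieb lemma \cite{BL}: if $\{f_n\}$ is bounded in $L^p$ and $f_n\to f$ a.e., then $\|f_n\|_p^p=\|f\|_p^p+\|f_n-f\|_p^p+o(1)$.

\begin{lemma}[splitting]\label{split}
Let $\{u_n\}\subset X$ be bounded in $H^1(\G)$, with $\|u_n\|_\infty>c>0$. Then there exist $u\in X\setminus\{0\}$ and $r_n^1,r_n^2,r_n^3\in X$ such that, along a subsequence,
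\[
\|u_n\|_2^2=\|u\|_2^2+\sum_{i=1}^3\|r_n^i\|_2^2+o(1),\qquad
E(u_n)=E(u)+\sum_{i=1}^3E(r_n^i)+o(1).
\]
\end{lemma}

\begin{proof}
Choose edges $e_n$ with $\|u_n\|_{L^\infty(e_n)}>c$, and suppose first that some edge occurs infinitely often. Along a subsequence, $u_n$ converges to some $u\in X$, weakly in $H^1(\G)$ and hence uniformly on each edge, and $u\ne0$. The claim holds with $r_n^1=u_n-u$ and $r_n^2=r_n^3=0$: the quadratic terms split by weak convergence, and the $L^p$ term by the Brezis--Lieb lemma. We now reduce each problem to this case.

\emph{Radial functions.} If $e_n$ is at distance $j$ from $o$, then $|u_n|$ exceeds $c$ on at least $2^j$ edges. By \eqref{sob} $j$ is bounded, so the $e_n$ range over a finite set.

\emph{The case $X=H^1(\T)$.} Move each $e_n$ to a fixed edge by an isometry of $\T$. This preserves mass and energy.

\emph{The case $X=H^1(\To)$.} If $u_n(o)\not\to0$, then, after passing to a subsequence and decreasing $c$, we can take $e_n$ to be the root edge. If $u_n(o)\to0$, attach two more copies of $\To$ at $o$ to form $\T$, and extend $u_n$ to them by $u_n(o)\max\{1-|x|,0\}$. This changes mass and energy by $o(1)$. Now cut $\T$ at an endpoint of $e_n$. The extended function falls into three functions $v_n,r_n^2,r_n^3\in H^1(\To)$, whose masses and energies add up to its own. Let $v_n$ be the one defined on the copy of $\To$ whose root edge is $e_n$. The first case applies to $\{v_n\}$, and provides $u$ and $r_n^1$.
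\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Since $p>2$,
\begin{equation}\label{scal}
E(tu)<t^2E(u)\qquad\text{if $u\ne0$ and $t>1$.}
\end{equation}

\emph{Step 1: the level function.} The set $\NN$ is open, contains the large multiples of any nonzero $u\in X$, and by \eqref{scal} is invariant under multiplication by $t>1$. Hence the masses of its elements form an open halfline $(\mu^*,\infty)$, and $\mu^*>0$ by Lemma~\ref{apriori}. By the definition of $\NN$, we have $\LL(\mu)<\frac12\lambda_1\mu$ precisely when $\mu>\mu^*$. Moreover, $E(u)\le\frac12\|u'\|_2^2$ and Lemma~\ref{square} give $\LL(\mu)\le\frac12\lambda_1\mu$ for all $\mu\ge0$. This proves (i).

For $\mu>\mu^*$, the infimum defining $\LL(\mu)$ can be restricted to $\NN$, so it is finite by Lemma~\ref{apriori}. Finally, $\LL$ is the infimum of the functions $\mu\mapsto E(\sqrt\mu\,v)$, over $v\in X$ with $\|v\|_2=1$. Each of them is concave and tends to $-\infty$, which proves (ii).

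\emph{Step 2: nonexistence.} A ground state $u$ of mass $\mu>0$ satisfies $E(u)\le\frac12\lambda_1\mu$. By \eqref{scal}, $tu\in\NN$ for every $t>1$, and therefore $\mu\ge\mu^*$.

\emph{Step 3: existence.} Fix $\mu\ge\mu^*$ and set
\[
F(v)=E(v)-\frac{\LL(\mu)}\mu\,\|v\|_2^2,\qquad v\in X.
\]
On functions of mass $\mu$, $F$ is nonnegative and vanishes exactly at the ground states. Since $F$ also satisfies \eqref{scal}, rescaling $v$ to mass $\mu$ shows that
\begin{equation}\label{pos}
F(v)>0\qquad\text{if $0<\|v\|_2^2<\mu$.}
\end{equation}
Choose $u_n\in\NN$ with $\|u_n\|_2^2\to\mu$ and $\limsup_nF(u_n)\le0$. If $\mu>\mu^*$, a tail of any minimizing sequence will do. If $\mu=\mu^*$, then $F<0$ on $\NN$ by (i), so any sequence in $\NN$ with masses tending to $\mu^*$ will do.

By Lemma~\ref{apriori}, we can apply Lemma~\ref{split} to $\{u_n\}$. The splitting of the mass gives $0<\|u\|_2^2\le\mu$ and, for large $n$, $\|r_n^i\|_2^2<\mu$. Then $F(r_n^i)\ge0$ by \eqref{pos}, so that
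\[
F(u)\le F(u)+\sum_{i=1}^3F(r_n^i)=F(u_n)+o(1).
\]
Hence $F(u)\le0$. By \eqref{pos} the mass of $u$ must be $\mu$, and $u$ is a ground state.
\end{proof}

\begin{remark}
The same proofs work for trees in which every vertex other than the root has degree $m+1\ge3$. One takes $k=\arcsin\frac{m-1}{m+1}$ and $\phi(t)=\sqrt m\cos kt-\sin kt$, so that $\phi(0)=\sqrt m$, $\phi(1)=1$ and $w(1)=mw(0)$. The factor $2^{1/q-1/2}$ becomes $m^{1/q-1/2}$, and cutting at a vertex gives $m+1$ pieces. Any common edge length can be reduced to one by scaling.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADST} R. Adami, S. Dovetta, E. Serra, P. Tilli, Dimensional crossover with a continuum of critical exponents for NLS on doubly periodic metric graphs, \emph{Anal. PDE} 12 (2019), 1597--1612.

\bibitem{AST1} R. Adami, E. Serra, P. Tilli, NLS ground states on graphs, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 743--761.

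\bibitem{AST2} R. Adami, E. Serra, P. Tilli, Threshold phenomena and existence results for NLS ground states on metric graphs, \emph{J. Funct. Anal.} 271 (2016), 201--223.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{CMS} M. Cowling, S. Meda, A. G. Setti, Estimates for functions of the Laplace operator on homogeneous trees, \emph{Trans. Amer. Math. Soc.} 352 (2000), 4271--4293.

\bibitem{DDGST} C. De Coster, S. Dovetta, D. Galant, E. Serra, C. Troestler, Constant sign and sign changing NLS ground states on noncompact metric graphs, arXiv:2306.12121.

\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, NLS ground states on metric trees: existence results and open questions, \emph{J. London Math. Soc.} 102 (2020), 1223--1240; arXiv:1905.00655. Statement numbers refer to the arXiv version.

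\bibitem{EFK} T. Ekholm, R. L. Frank, H. Kova\v r\'{\i}k, Remarks about Hardy inequalities on metric trees, arXiv:0711.1943.

\bibitem{MS} G. Mancini, K. Sandeep, On a semilinear elliptic equation in $\mathbb H^n$, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 635--671.

\bibitem{SS} A. V. Sobolev, M. Solomyak, Schr\"odinger operators on homogeneous metric trees: spectrum in gaps, \emph{Rev. Math. Phys.} 14 (2002), 421--467.

\end{thebibliography}

\end{document}
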